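\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsq}{\mathfrak{sq}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fpo}{\mathfrak{po}}
\newcommand{\fspo}{\mathfrak{spo}}
\newcommand{\cA}{\mathcal A}
\newcommand{\ev}{{\bar 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ssec}{\subsection*}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{Chevalley's theorem for arbitrary finite dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
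Let $\fg$ be a finite dimensional complex Lie superalgebra with Cartan subalgebra $\fh$. We prove that an $\fh$-invariant polynomial on $\fh$ extends to an invariant polynomial on $\fg$ if and only if, for every root $\alpha$, it extends to an invariant polynomial on the subalgebra spanned by $\fh$ and the root spaces of roots proportional to $\alpha$. No other assumption on $\fg$ is made, and the polynomials may take values in any $\fg$-module. This proves Sergeev's conjecture for simple Lie superalgebras. His conjecture for arbitrary Lie superalgebras becomes true after a correction, which we show to be necessary.

We make the conditions explicit for the queer, Poisson and Hamiltonian series. We also settle the conjecture of Leites and Sergeev that all invariants of $\fpo(0|m)$ are classical limits of invariants of the Clifford superalgebra: it holds if and only if $m\le 4$.
\end{abstract}

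\maketitle

\section*{Introduction}

We work over $\C$. Lie superalgebras are finite dimensional, and Lie algebras are counted among them.

\ssec{0.1. Lie algebras}
Chevalley's theorem identifies the invariant polynomials on a semisimple Lie algebra with the polynomials on a Cartan subalgebra that are fixed by the Weyl group. This group is generated by reflections. So each root imposes one condition, and that condition is already visible on the corresponding copy of $\mathfrak{sl}(2)$.

For a nonreductive algebra the Weyl group does not suffice. For the four-dimensional oscillator algebra it is trivial, yet the invariants restrict to the proper subalgebra $\C[t,tz]$ of $\C[t,z]$. It is the root-by-root form of the theorem that survives.

\ssec{0.2. Lie superalgebras}
Let $\fh_\ev$ be a Cartan subalgebra of the Lie algebra $\fg_\ev$, and let
$$
\fg=\fh\oplus\bigoplus_{\alpha\in R}\fg^\alpha,\qquad R\subset\fh_\ev^*\setminus\{0\},
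$$
be the decomposition into generalized weight spaces of $\fh_\ev$, as in Penkov and Serganova \cite{PS}. The component $\fh$ of weight zero is the \emph{Cartan subalgebra} of $\fg$. It may be noncommutative and have an odd part, and its even part need not act semisimply. Put
$$
\tilde R=\{\alpha\in R\mid-\alpha\in R\},\qquad
\fg(\alpha)=\fh\oplus\bigoplus_{\beta\in R\cap\C\alpha}\fg^\beta .
$$
For a $\fg$-module $V$, let $I_V(\fh^*)$ and $I^\alpha_V(\fh^*)$ be the images of
$$
(S(\fg^*)\otimes V)^{\fg}\quad\text{and}\quad(S(\fg(\alpha)^*)\otimes V)^{\fg(\alpha)}
$$
under restriction to $\fh$. Both lie in $(S(\fh^*)\otimes V)^\fh$, and an intersection of an empty family of such subspaces means this whole space. We drop the index $V$ for the trivial module $\C$.

\ssec{0.3. Earlier results}
Following work of Berezin and Kac, Sergeev \cite{S} proved the formula
$$
I(\fh^*)=\bigcap_{\alpha\in\tilde R}I^\alpha(\fh^*)\eqno(0.1)
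$$
for semisimple Lie algebras and for
$$
\fgl,\ \mathfrak{sl},\ \mathfrak{psl},\ \mathfrak{osp},\ \mathfrak{pe},\ \mathfrak{spe},\ \mathfrak{osp}_\alpha(4|2),\ \mathfrak{ag}_2,\ \mathfrak{ab}_3,\ \mathfrak{vect},\ \mathfrak{svect},\ \widetilde{\mathfrak{svect}}.\eqno(0.2)
$$
He defines $\fg(\alpha)$ using only the \emph{integer} multiples of $\alpha$. We call this the \emph{original form} of (0.1). His proof goes case by case and builds invariants from supercharacters. He also showed that restriction of scalar invariants to $\fh$ is always injective. He conjectured (0.1) for all simple Lie superalgebras and their classical relatives \cite[0.4.2]{S}, and then for all Lie superalgebras \cite[0.4.3]{S}. The invariants of $\fq(n)$ were known to him, but $\fsq(n)$, $\mathfrak{psq}(n)$, $\fpo(0|m)$ and the Hamiltonian series are among the cases left open in \cite{LS}.

The later results known to us concern particular classes. Gorelik \cite{G} recovered the description of the center of $U(\fg)$ for superalgebras with a Cartan matrix by Kac's method. Restriction theorems for symmetric superpairs with an invariant form are due to Alldridge, Hilgert and Zirnbauer \cite{AHZ} and to Reif, Sahi and Serganova \cite{RSS}; see also \cite{RSSS}. Khoroshkin, Nazarov and Vinberg \cite{KNV} treated module-valued polynomials on reductive Lie algebras. Among nonreductive algebras, invariants have been found for truncated current algebras \cite{RT,MS}, for semi-reductive algebras \cite{OSY}, and recently for truncated currents over $\mathfrak{osp}(1|2n)$ \cite{WX}.

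\ssec{0.4. Main result and Sergeev's conjectures}

\begin{stmt}{Main Theorem}
Let $\fg$ be any finite dimensional Lie superalgebra and $V$ any $\fg$-module. Restriction to $\fh$ is injective on $(S(\fg^*)\otimes V)^\fg$, and
$$
I_V(\fh^*)=\bigcap_{\alpha\in R}I_V^\alpha(\fh^*).
$$
For $V=\C$ the roots $\alpha\in\tilde R$ suffice. Thus $(0.1)$ holds for every $\fg$.
\end{stmt}

\begin{stmt}{0.4.1. Corollary}
Formula $(0.1)$ holds in its original form for all simple Lie superalgebras, and for all the queer and Poisson superalgebras of sec.~$0.6$ together with their central quotients.
\end{stmt}

For general $\fg$ all roots proportional to $\alpha$ are needed. In sec.~2.3 we give a seven-dimensional solvable Lie algebra for which the original form is false.

The proof of the Main Theorem uses no classification, representation theory or invariant form. We extend a polynomial on $\fh$ to an invariant power series in the directions transversal to $\fh$. Its coefficients may have poles along the root hyperplanes, and we show that the pole along $\alpha=0$ is controlled by $\fg(\alpha)$. Two ingredients are borrowed. Descent to a centralizer goes back to Harish-Chandra \cite{HC}. Solving the invariance equations recursively with rational coefficients, and then removing the poles, is the strategy of Kac's method \cite{G}.

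\ssec{0.5. Quantization}
The Poisson superalgebra $\fpo(0|m)$ deforms, with parameter $\hbar$, into the Clifford superalgebra. As a Lie superalgebra the latter is $\fgl(2^{n-1}|2^{n-1})$ for $m=2n$ and $\fq(2^n)$ for $m=2n+1$. The lowest term in $\hbar$ of an invariant of the deformed algebra is an invariant of $\fpo(0|m)$. Conjecture 6 of \cite{LS}, which goes back to Sergeev, asserts that every invariant arises in this way.

\begin{stmt}{0.5.1. Theorem}
Every invariant polynomial on $\fpo(0|m)$ is such a lowest term if and only if $m\le4$. For $m\ge5$ there is a counterexample of degree $m+4$.
\end{stmt}

It is stated in \cite{LS}, without proof, that the conjecture had been established for even $m\le6$. For $m=6$ our theorem contradicts that statement. The computation is short and is given in full in \S3.

\ssec{0.6. Summary: the invariants of the remaining series}
By the Main Theorem it is enough to describe the algebras $I^\alpha(\fh^*)$.

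\smallskip\noindent\underline{0.6.1. $\fg=\fq(n)$ or $\fsq(n)$, $n\ge2$}.
Let $x_i$ and $\zeta_i$ be the even and odd diagonal coordinates; on $\fsq(n)$ we have $\sum\zeta_i=0$. Put $d_i=\zeta_i\,\partial/\partial x_i$. Then $S(\fh^*)^\fh$ is the common kernel of the $d_i$ for $\fq(n)$, and of the $d_i-d_j$ for $\fsq(n)$. In both cases
$$
I(\fh^*)=S(\fh^*)^\fh\cap S(\fh^*)^{\mathfrak S_n}.
$$

\smallskip\noindent\underline{0.6.2. Notation for $\fpo(0|m)$ and $\fspo(0|m)$}.
Let $\Lambda$ be the Grassmann algebra on $\xi_i,\eta_i$ $(1\le i\le n)$ if $m=2n$, with one more generator $\theta$ if $m=2n+1$. Then $\fpo(0|m)$ is $\Lambda$ with the Poisson bracket whose nonzero values on generators are $\{\xi_i,\eta_i\}=\{\eta_i,\xi_i\}=\{\theta,\theta\}=1$. The subalgebra $\fspo(0|m)$, considered for $m\ge4$, is the kernel of the Berezin integral $\int$.

Put $t_i=\xi_i\eta_i$ and $t_T=\prod_{i\in T}t_i$, and let $A$ be the span of all $t_T$. For $\fpo(0|m)$ we have $\fh=A$ or $A\oplus\theta A$, according to the parity of $m$. For $\fspo(0|m)$ we intersect this with $\fspo(0|m)$. Let $c$ and $x_i$ be the coefficients of $1$ and $t_i$ in $h\in\fh$. The roots are
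$$
\alpha=\sum_{i\in S}\eps_ix_i,\qquad \emptyset\ne S\subset\{1,\dots,n\},\quad\eps_i=\pm1.
$$
Let $A_\alpha$ be the span of the $t_T$ with $T\cap S=\emptyset$. Let $e_\alpha$ be the product over $i\in S$ of $\xi_i$ (if $\eps_i=1$) or $\eta_i$ (if $\eps_i=-1$). For $h\in A$ put
$$
h_\alpha=\sum_{i\in S}\eps_it_{S\setminus\{i\}},\qquad
a(h)=\sum_{i\in S}\eps_i\frac{\partial h}{\partial t_i}\Big|_{t_j=0,\ j\in S}\in A_\alpha .
$$
The constant term of $a(h)$ is $\alpha(h)$, so $a(h)$ is invertible when $\alpha(h)\ne0$.

\smallskip\noindent\underline{0.6.3. $m$ even, $|S|$ odd}.
For $T,U$ disjoint from $S$, let $D_{TU}$ be the derivative in the direction $a(h)^{-1}t_Tt_Uh_\alpha$. These operators commute. A polynomial $f$ lies in $I^\alpha(\fh^*)$ if and only if every minor of the matrix $(D_{TU})$ takes $f$ to a polynomial.

\smallskip\noindent\underline{0.6.4. $m$ even, $|S|$ even}.
The algebra $I^\alpha(\fh^*)$ is generated by the linear forms vanishing on $h_\alpha A_\alpha$ and the quadratic forms $\int t_Th^2$ with $T\cap S=\emptyset$.

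\smallskip\noindent\underline{0.6.5. $m$ odd}.
Let $e=e_\alpha$ if $|S|$ is even, and $e=e_\alpha\theta$ if $|S|$ is odd. Choose a complement $\fh'$ to $\{e,\fg^{-\alpha}\}$ in $\fh$, and write $h=h'+\{e,w\}$ with $h'\in\fh'$, $w\in\fg^{-\alpha}$. Then $I^\alpha(\fh^*)$ consists of the $\fh$-invariant polynomials in the coordinates of
$$
h'\quad\text{and}\quad\{w,h'\}+\tfrac12\{w,\{e,w\}\}.
$$

\smallskip\noindent\underline{0.6.6. Central quotients}.
For the quotient of any of these algebras by the identity matrix or by the constants, one keeps the elements of $I(\fh^*)$ that are constant in the central direction. This covers the simple algebras $\mathfrak{psq}(n)$ and $H(m)=\fspo(0|m)/\C$.

\smallskip
These descriptions are by conditions. We do not obtain generators or the Poincar\'e series of the invariants of $\fpo(0|m)$ for $m\ge5$.

\section*{\S1. Preliminaries}

Let $\fg=\fl\oplus\fm$, where $\fl$ is a subalgebra and $[\fl,\fm]\subset\fm$. For $x\in\fl_\ev$ let $\delta(x)$ be the ordinary determinant of $\ad x$ on $\fm$. Assume that the polynomial $\delta$ is nonzero, and put
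$$
O=S(\fl^*)[\delta^{-1}],\qquad M_k=O\otimes S^k(\fm^*)\otimes V,\qquad M(\fl)=\prod_{k\ge0}M_k .
$$
Since $\fg$ acts on $S(\fg^*)$ by derivations, its action on $S(\fg^*)\otimes V$ extends to $M(\fl)$. We write $F=\sum F_k$ with $F_k\in M_k$, and call $F_0$ the restriction of $F$. Degree means total degree in $\fg^*$; it is preserved by $\fg$.

\begin{stmt}{1.1. Proposition}
Every $\fl$-invariant $f\in M_0$ is the restriction of exactly one $\fg$-invariant $F\in M(\fl)$. If $f$ is homogeneous of degree $d$, then so are all the $F_k$.
\end{stmt}

\begin{proof}
The subalgebra $\fl$ preserves each $M_k$. An element $y\in\fm$ acts as $y^-+y^0+y^+$, where the summands change $k$ by $-1,0,1$. Since $[y,\fl]\subset\fm$, we have $y\cdot\fl^*\subset\fm^*$. Hence $y^-$ is $O$-linear.

Let $y_i$ be a homogeneous basis of $\fm$ and $\mu_i$ the dual coordinates. Then
$$
y_i^-=\sum_jm_{ij}\frac{\partial}{\partial\mu_j},\qquad m_{ij}(x)=\pm\mu_j([y_i,x]),\quad x\in\fl .
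$$
Modulo the nilpotent ideal generated by the odd coordinates on $\fl$, the matrix $(m_{ij})$ has determinant $\pm\delta$. So it is invertible over $O$. Consequently the ordered monomials $(y^-)^\nu$ with $|\nu|=k$, in which odd elements have exponent at most $1$, form a basis of the $O$-module dual to $O\otimes S^k(\fm^*)$.

Let $y^\nu\in U(\fg)$ be the corresponding ordered monomial in the $y_i$. For $|\nu|=k$,
$$
(y^\nu F)_0=(y^-)^\nu F_k+(\text{terms depending only on }F_0,\dots,F_{k-1}).
$$
By induction on $k$, the map
$$
M(\fl)\longrightarrow\prod_\nu M_0,\qquad F\longmapsto\big((y^\nu F)_0\big)_\nu\eqno(1.1)
$$
is bijective. Thus there is a unique $F$ with $F_0=f$ and $(y^\nu F)_0=0$ for all $\nu\ne0$. Any invariant with restriction $f$ must be this $F$.

Let us check that $F$ is invariant. By the Poincar\'e--Birkhoff--Witt theorem, the augmentation ideal of $U(\fg)$ is $U(\fl)\fl\oplus\bigoplus_{\nu\ne0}U(\fl)y^\nu$. Restriction commutes with $\fl$, and $\fl f=0$. Therefore $(uF)_0=0$ for every $u$ in this ideal. In particular $(y^\nu zF)_0=0$ for all $\nu$ and all $z\in\fg$. Since (1.1) is injective, $zF=0$.

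If $f$ has degree $d$, the part of $F$ of degree $d$ is also an invariant with restriction $f$. So it equals $F$.
\end{proof}

Take $\fl=\fh$ and $\fm=\bigoplus_{\beta\in R}\fg^\beta$. Then $\delta=\prod_{\beta\in R}\beta^{\dim\fg^\beta}$, where $\dim$ is the total dimension. For $f\in(S(\fh^*)\otimes V)^\fh$, we call the series $F\in M(\fh)$ of Proposition 1.1 the \emph{formal extension} of $f$. We say that it \emph{has no poles} if every $F_k$ lies in $S(\fh^*)\otimes S^k(\fm^*)\otimes V$.

\begin{stmt}{1.2. Corollary}
Restriction to $\fh$ is injective on $(S(\fg^*)\otimes V)^\fg$. An element $f\in(S(\fh^*)\otimes V)^\fh$ lies in $I_V(\fh^*)$ if and only if its formal extension has no poles.
\end{stmt}

\begin{proof}
A polynomial invariant is the formal extension of its restriction. Conversely, if $F$ has no poles, then $F_k=0$ for $k>\deg f$ by homogeneity.
\end{proof}

In the rest of this section $V=\C$ and
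$$
\fg=\fg^{-\alpha}\oplus\fh\oplus\fg^\alpha .
$$
We use points, that is, even elements of $C\otimes\fg$ for a supercommutative superalgebra $C$. A point is written as $h+u+v$, with $h,u,v$ points of $\fh,\fg^\alpha,\fg^{-\alpha}$.

Let $F$ be the formal extension of $f\in S(\fh^*)^\fh$. It has weight zero for $\fh_\ev$, so each of its monomials has equal degrees in $u$ and in $v$. Thus $F$ is a power series in $v$ whose coefficients are polynomials in $h$, $\alpha(h)^{-1}$ and $u$, and $F(h+u)=f(h)$. It is determined by its values at the points where $\alpha(h)$ is invertible and the coordinates of $v$ lie in a nilpotent ideal $N$ of $C$.

\begin{stmt}{1.3. Proposition}
At such a point $F(h+u+v)=f(h+[w,u])$, where $w$ is the point of $\fg^{-\alpha}$ with coordinates in $N$ that satisfies
$$
[h,w]=v+\tfrac12[w,[w,u]].\eqno(1.2)
$$
\end{stmt}

\begin{proof}
The operator $\ad h$ is invertible on $C\otimes\fg^{-\alpha}$, so (1.2) is solved uniquely by iteration. By (1.2),
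$$
\exp(\ad w)(h+u+v)=h+[w,u]+u .
$$
Since $F$ is invariant, it is constant along the path $\exp(s\ad w)(h+u+v)$.
\end{proof}

The next proposition is an analog of Kostant's slice \cite{Ko}.

\begin{stmt}{1.4. Proposition}
Let $e\in\fg^\alpha$ be even. Suppose that $[\fh,e]=\fg^\alpha$ and that $\ad e$ is injective on $\fg^{-\alpha}$. Choose a decomposition $\fh=\fh'\oplus[e,\fg^{-\alpha}]$, and for a point $h=h'+[e,w]$ of $\fh$ put
$$
\kappa(h)=[w,h']+\tfrac12[w,[e,w]].
$$
Let $\cA\subset S(\fh^*)$ be the subalgebra generated by the coordinates of $h'$ and of $\kappa(h)$. Then $I(\fh^*)=S(\fh^*)^\fh\cap\cA$.
\end{stmt}

\begin{proof}
The vector group $\exp\ad\fg^{-\alpha}$ preserves $e+\fh+\fg^{-\alpha}$. Each orbit meets $e+\fh'+\fg^{-\alpha}$ exactly once: for $h=h'+[e,w]$ the point of intersection is
$$
\exp(\ad w)(e+h+v)=e+h'+v+\kappa(h).
$$
If the formal extension $F$ of $f$ is a polynomial, then $f(h)=F(e+h)=F(e+h'+\kappa(h))$. So $f\in\cA$.

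Conversely, let $f$ be $\fh$-invariant and $f(h)=\varphi(h',\kappa(h))$ for a polynomial $\varphi$. The polynomial $\varphi(h',v+\kappa(h))$ on $e+\fh+\fg^{-\alpha}$ is constant along orbits and equals $f$ at $v=0$. By the proof of Proposition 1.3 it coincides with $F(h+e+v)$. Hence the coefficients of $F$ have no poles at $u=e$.

Fix $k$ and consider the $\fh$-module
$$
E=\big(S(\fh^*)[\alpha^{-1}]/S(\fh^*)\big)\otimes S^k((\fg^{-\alpha})^*).
$$
The part of $F$ of degree $k$ in $v$ defines an $\fh$-invariant polynomial map $\bar F:\fg^\alpha\to E$, and $\bar F(e)=0$. Suppose $\bar F$ vanishes at $e$ to order at least $j\ge1$. By invariance, so do its derivatives along the vector fields on $\fg^\alpha$ defined by $\fh$. These fields span the tangent space at $e$, because $[\fh,e]=\fg^\alpha$. So $\bar F$ vanishes to order at least $j+1$. It follows that $\bar F=0$. Thus $F$ has no poles, and Corollary 1.2 applies.
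\end{proof}

\section*{\S2. Invariant polynomials on Lie superalgebras}

\ssec{2.1. Proof of the Main Theorem}
Injectivity is part of Corollary 1.2. A $\fg$-invariant restricts to a $\fg(\alpha)$-invariant, so $I_V(\fh^*)\subset I_V^\alpha(\fh^*)$ for all $\alpha$.

Conversely, let $f$ lie in every $I^\alpha_V(\fh^*)$, and let $F\in M(\fh)$ be its formal extension to $\fg$. Fix $\alpha\in R$ and put
$$
\fn=\bigoplus_{\beta\in R\cap\C\alpha}\fg^\beta,\qquad
\fm'=\bigoplus_{\beta\in R\setminus\C\alpha}\fg^\beta,\qquad
\Delta_\alpha=\prod_{\beta\in R\setminus\C\alpha}\beta^{\dim\fg^\beta}.
$$
Then $\fg=\fg(\alpha)\oplus\fm'$ and $[\fg(\alpha),\fm']\subset\fm'$. The determinant attached to this decomposition is $\delta=\Delta_\alpha+\delta_1$, where $\delta_1$ lies in the ideal generated by $\fn^*$. In particular $\delta\ne0$.

By assumption, $f$ is the restriction of a polynomial invariant $G$ on $\fg(\alpha)$. By Proposition 1.1, $G$ extends to a $\fg$-invariant $\tilde G\in M(\fg(\alpha))$. The expansion
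$$
\delta^{-1}=\sum_{j\ge0}(-\delta_1)^j\Delta_\alpha^{-j-1}
$$
defines a map
$$
M(\fg(\alpha))\longrightarrow\prod_{k\ge0}S(\fh^*)[\Delta_\alpha^{-1}]\otimes S^k\big((\fn\oplus\fm')^*\big)\otimes V\ \subset\ M(\fh).
$$
This map commutes with $\fg$, since derivations extend uniquely to localizations and, by continuity, to completions. The image of $\tilde G$ is therefore a $\fg$-invariant with restriction $f$. By uniqueness it equals $F$.

So every $F_k$ has a denominator that is a power of $\Delta_\alpha$, and is thus prime to $\alpha$. This holds for each $\alpha\in R$. Now $S(\fh^*)\otimes S^k(\fm^*)\otimes V$ is a free module over the factorial ring $S(\fh_\ev^*)$, and the only possible prime factors of the denominators are roots. Hence $F$ has no poles, and $f\in I_V(\fh^*)$ by Corollary 1.2.

Finally, let $V=\C$. If the line $\C\alpha$ contains no element of $\tilde R$, then no two roots on it add up to zero, so $\fn$ is an ideal of $\fg(\alpha)$. Pulling back along $\fg(\alpha)\to\fg(\alpha)/\fn=\fh$ shows that $I^\alpha(\fh^*)=S(\fh^*)^\fh$. Such lines impose no condition, and (0.1) follows.\qed

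\ssec{2.2. Proof of Corollary 0.4.1}
For the algebras of sec.~0.6 and their central quotients, the roots are the $x_i-x_j$ or the $\sum_{i\in S}\eps_ix_i$. So $R\cap\C\alpha=\{\pm\alpha\}$, and the original form of (0.1) is the one just proved. By Kac's classification \cite{K}, a simple Lie superalgebra is a simple Lie algebra, or belongs to the list (0.2), or is one of $\mathfrak{psq}(n)$ and $H(m)$. The first two cases are Sergeev's theorem.\qed

\ssec{2.3. Example: integer multiples do not suffice}
Let $\fg$ be the Lie algebra with basis $T,X_i,Y_i,Z_i$ $(i=1,2)$ and nonzero brackets
$$
[T,X_i]=c_iX_i,\quad[T,Y_i]=-c_iY_i,\quad[X_i,Y_i]=Z_i,\qquad c_1=2,\ c_2=3 .
$$
Let $t,x_i,y_i,z_i$ be the dual coordinates. Then $\fh$ is spanned by $T,Z_1,Z_2$, and $R=\{\pm2t,\pm3t\}$. The polynomials $t$ and $C_i=tz_i+x_iy_i/c_i$ are $\fg$-invariant.

With integer multiples only, the subalgebras to be considered are $\fh\oplus\C X_i\oplus\C Y_i$ for $i=1,2$. The polynomial $f=tz_1z_2$ extends to the invariant $C_1z_2$ on the first and to $C_2z_1$ on the second. If $f$ extended to an invariant $F$ on $\fg$, injectivity of restriction would give $tF=C_1C_2$. But $t$ does not divide $C_1C_2$. So the original form of (0.1) fails for $\fg$.

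\begin{stmt}{2.4. Theorem}
The descriptions in sec.~$0.6$ hold.
\end{stmt}

\begin{proof}
In each case $\fg(\alpha)=\fg^{-\alpha}\oplus\fh\oplus\fg^\alpha$, so we may apply Propositions 1.3 and 1.4 to $\fg(\alpha)$.

\smallskip\noindent\underline{$\fg=\fq(n)$ or $\fsq(n)$}.
A point of $\fq(n)$ is an $n\times n$ matrix with entries $x+\zeta\omega$. Here $x$ is even, $\zeta$ is odd, and $\omega$ anticommutes with odd scalars and satisfies $\omega^2=1$. For odd $\lambda$ we have $[\lambda\omega,\zeta\omega]=2\zeta\lambda$. This gives the stated description of $S(\fh^*)^\fh$.

Let $\alpha=x_1-x_2$ and $e=E_{12}$. Write the first two diagonal entries of $h$ as $(c+\gamma\omega)\pm(x+\zeta\omega)$. For $w=(x+\zeta\omega)E_{21}$ we have $[e,w]=(x+\zeta\omega)(E_{11}-E_{22})$. Moreover, the even and odd multiples of $E_{11}-E_{22}$ applied to $e$ span $\fg^\alpha$. So Proposition 1.4 applies with $\fh'=\{x=\zeta=0\}$, and
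$$
\kappa(h)=\big([\zeta\omega,\gamma\omega]+(x+\zeta\omega)^2\big)E_{21}=(x^2+2\gamma\zeta+2x\zeta\omega)E_{21}.
$$
The invariants of the transposition $s=(1\,2)$ are generated by $x^2$, $x\zeta$ and the coordinates of $h'$. Hence $\cA=\sigma(S(\fh^*)^s)$, where $\sigma=1+x^{-1}\gamma\zeta\,\partial_x$ is an automorphism of $S(\fh^*)[x^{-1}]$.

An $\fh$-invariant $f$ is killed by $d_1-d_2=\zeta\partial_c+\gamma\partial_x$. Multiplying by $\zeta$ gives $\gamma\zeta\,\partial_xf=0$, so $\sigma f=f$. Thus $f\in\cA$ if and only if $sf=f$. Intersecting over all roots proves 0.6.1.

\smallskip\noindent\underline{$\fg=\fpo(0|m)$ or $\fspo(0|m)$}.
The root space $\fg^\alpha$ is $e_\alpha A_\alpha$ for even $m$, and $e_\alpha(A_\alpha\oplus\theta A_\alpha)$ for odd $m$. Fix the sign of $e_{-\alpha}$ by $e_\alpha e_{-\alpha}=t_S$. For $h\in A$ and $b,b'\in A_\alpha$, the Leibniz rule gives
$$
\{h,e_{\pm\alpha}b\}=\pm e_{\pm\alpha}\,a(h)b,\qquad
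\{e_\alpha b,e_{-\alpha}b'\}=h_\alpha bb'.\eqno(2.1)
$$

\emph{Let $m$ be even and $|S|$ odd.} Then $a(h_\alpha b)=0$ for all $b\in A_\alpha$. So the quadratic term in (1.2) vanishes, and $w=-a(h)^{-1}v$. Write $u=e_\alpha\sum\mu_Tt_T$ and $v=e_{-\alpha}\sum\nu_Ut_U$, with odd coordinates $\mu_T,\nu_U$. Proposition 1.3 gives
$$
F=f\Big(h\pm\sum_{T,U}\mu_T\nu_U\,a(h)^{-1}t_Tt_Uh_\alpha\Big)=\exp\Big(\pm\sum_{T,U}\mu_T\nu_UD_{TU}\Big)f .
$$
Here we used that $a(h)$ is constant along $h_\alpha A_\alpha$, which also shows that the $D_{TU}$ commute. Up to sign, the coefficients of the monomials in $\mu,\nu$ are the minors of $(D_{TU})$ applied to $f$. Corollary 1.2 now yields 0.6.3.

\emph{Let $|S|$ be even and $m$ arbitrary.} Take $e=e_\alpha$ and fix $i\in S$. Let $b$ run over $A_\alpha$, or over $A_\alpha\oplus\theta A_\alpha$ if $m$ is odd. Then
$$
\{t_ib,e\}=\eps_ie\,b,\qquad\{e,e_{-\alpha}b\}=h_\alpha b .
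$$
Since $|S|\ge2$, we have $\int t_ib=0$. So the hypotheses of Proposition 1.4 hold for both $\fpo$ and $\fspo$. For odd $m$ this proves the even case of 0.6.5.

For even $m$ the algebra $\fh$ is commutative, so $I^\alpha(\fh^*)=\cA$. If $h=h'+h_\alpha b$, then (2.1) gives
$$
\kappa(h)=e_{-\alpha}\,b\,\big(a(h')+\tfrac12a(h_\alpha b)\big).
$$
For any $g\in A$, the element $a(g)$ is the $A_\alpha$-coefficient of $t_S$ in $h_\alpha g$. Therefore
$$
\int t_T(h^2-h'^2)=2\int t_Tt_S\,b\,\big(a(h')+\tfrac12a(h_\alpha b)\big).
$$
As $T$ varies, the right hand sides run over the coordinates of $\kappa(h)$, up to nonzero factors. This proves 0.6.4.

\emph{Let $m$ and $|S|$ both be odd.} Take $e=e_\alpha\theta$. For $i\in S$ and $b\in A_\alpha$,
\begin{gather*}
\{t_ib,e\}=\pm e_\alpha\theta b,\qquad\{\theta b,e\}=\pm e_\alpha b,\\
\{e,e_{-\alpha}b\}=\pm\theta h_\alpha b,\qquad\{e,e_{-\alpha}\theta b\}=\pm t_Sb .
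\end{gather*}
Also $\int t_ib=\int\theta b=0$. So Proposition 1.4 applies again, which completes 0.6.5.

\smallskip\noindent\underline{Central quotients}.
Let $z$ be an even central element. The invariants on $\fg/\C z$ are the invariants $F$ on $\fg$ with $\partial_zF=0$. The derivative $\partial_zF$ is itself invariant, so it vanishes if and only if its restriction to $\fh$ does. This proves 0.6.6.
\end{proof}

\ssec{2.5. Remark}
For $\fq(n)$ we recover the known answer. A polynomial $\sum_J\zeta_Jf_J(x)$ lies in $I(\fh^*)$ exactly when each $f_J$ depends only on the $x_i$ with $i\in J$, and is given by an antisymmetric polynomial that depends only on $|J|$. Such elements are spanned by products of the sums $\sum_i\zeta_ix_i^{k-1}$. Up to scalars, these sums are the restrictions of the queer traces $\operatorname{qtr}X^k$. So the queer traces generate the invariants, and the Poincar\'e series is
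$$
\sum_{j=0}^n\frac{q^{j(j+1)/2}}{(1-q)\cdots(1-q^j)}.\eqno(2.2)
$$

\section*{\S3. Invariant polynomials and quantization}

\ssec{3.1. Lowest terms}
Let $\Cl_\hbar$ be the Clifford algebra on the generators of $\Lambda$, with relations $ab+ba=2\hbar\{a,b\}$. Identify it with $\Lambda[\hbar]$ by antisymmetrization and denote its product by $*$. Then $t_i*t_i=\hbar^2$. Another ordering, such as the one in \cite{LS}, changes the identification by $1+O(\hbar)$ and so gives the same lowest terms.

For $\hbar\ne0$ the integral is proportional to the supertrace ($m$ even) or to the queer trace ($m$ odd). The invariants of $\fgl(N|N)$ are generated by the supertraces of powers \cite[0.6.1]{S}, and those of $\fq(N)$ by the queer traces of powers (Remark 2.5). Hence the invariants of $\Cl_\hbar$, with coefficients in $\C((\hbar))$, are generated by
$$
\tau_k(f)=\int f^{*k},\qquad k\ge1 .
$$
Let $L$ be the space of their lowest terms. It is obtained by taking the invariants regular at $\hbar=0$ and setting $\hbar=0$. Therefore $L$ is a graded subspace of the invariants of $\fpo(0|m)$, and it has the same Poincar\'e series as the invariants of the corresponding $\fgl(N|N)$ or $\fq(N)$.

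\ssec{3.2. A family of invariants}
Let $\partial_1,\dots,\partial_m$ be the derivatives with respect to orthonormal generators of $\Lambda$. For a point $f$ of $\fpo(0|m)$, the Hessian $H=(\partial_i\partial_jf)$ is a skew-symmetric matrix with even entries.

\begin{stmt}{Lemma}
For every invariant polynomial $g$ on $\mathfrak o(m)$, the polynomial
$$
\Phi_g(f)=\int\partial_1f\cdots\partial_mf\cdot g(H)
$$
is an invariant of $\fpo(0|m)$.
\end{stmt}

These invariants were suggested by the supercharacters of induced modules in \cite[Proposition 1.4]{S}.

\begin{proof}
Let $u$ be a point of $\fpo(0|m)$ and $X=\{u,\cdot\}=\sum X_j\partial_j$. The matrix $K=(\partial_iX_j)$ is, up to sign, the Hessian of $u$, so it is skew-symmetric. Under the variation $f\mapsto Xf$,
\begin{itemize}
\item $\partial_if$ varies by $X(\partial_if)+\sum_jK_{ij}\partial_jf$;
\item $H$ varies by $X(H)+[K,H]$, modulo the ideal generated by the $\partial_jf$.
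\end{itemize}
The $\partial_jf$ are odd, so this ideal annihilates their product. Since $\tr K=0$ and $g$ is invariant, the integrand varies by $X$ applied to it. The integral of a Poisson bracket is zero.
\end{proof}

\ssec{3.3. Proof of Theorem 0.5.1 for $m\ge5$}
Let $g$ run over the span of $(\tr H^2)^2$ and $\tr H^4$, so that $\deg\Phi_g=m+4$. We show that not all of these $\Phi_g$ lie in $L$. Consider the points
\begin{align*}
f&=f_0=c+\sum x_it_i&&\text{if }m=2n,\\
f&=f_0+\theta(\gamma+\rho t_1)&&\text{if }m=2n+1,
\end{align*}
where $\gamma,\rho$ are odd parameters. For a polynomial $F$, let $[F](c,x)$ be its value at such a point if $m$ is even, and the coefficient of $\gamma\rho$ in this value if $m$ is odd. Put $p=x_1\cdots x_n$.

\emph{The values of $\Phi_g$.} For even $m$, the product $\prod\partial_if$ is a nonzero constant times $p^2t_1\cdots t_n$, and $H$ has eigenvalues $\pm x_i$ up to a common constant factor. For odd $m$ the same holds with $x_1$ replaced by $x_1+\theta\rho$, with an extra factor $\gamma$ in the product and an extra zero eigenvalue. (The entries of $H$ involving $\xi_1$ or $\eta_1$ are killed by $t_1$.) Thus, up to a nonzero constant,
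$$
[\Phi_g]=p^2g(x)\quad(m\text{ even}),\qquad[\Phi_g]=\partial_{x_1}\big(p^2g(x)\big)\quad(m\text{ odd}),\eqno(3.1)
$$
where $g(x)$ runs over the span of $(\sum x_i^2)^2$ and $\sum x_i^4$. As $n\ge2$, the polynomials (3.1) form a \emph{two}-dimensional space. They do not depend on $c$.

\emph{The values of $\tau_k$.} Define $q_j(c,x)$ and $b_j(x)$ by
$$
\sum_{j\ge0}q_js^j=e^{sc}\prod_i\frac{\sinh sx_i}{sx_i}=e^{sc}(1+b_1s^2+b_2s^4+\cdots),\qquad b_1=\tfrac16\sum x_i^2 .
$$
For even $m$ we have $\int\exp_*(sf_0)=\pm\hbar^{-n}e^{sc}\prod\sinh(s\hbar x_i)$. So at our points $\tau_k=0$ for $k<n$, and $\tau_{n+j}$ is a scalar multiple of $(pq_j)(c,\hbar x)$. For odd $m$, the element $\theta(\gamma+\rho t_1)$ commutes with $f_0$ and has square zero. So $\tau_k$ is obtained from the expression for even $m$ by applying $\pm(\gamma\partial_c+\rho\partial_{x_1})$.

Define a space $E$ of homogeneous polynomials in $c,x$ as follows. For even $m$, it is spanned by the products of the $pq_j$ of total degree $2n+4$. For odd $m$, it is spanned by $J_{05},J_{14},J_{23}$, where
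$$
J_{ij}=\partial_c(pq_i)\,\partial_{x_1}(pq_j)-\partial_{x_1}(pq_i)\,\partial_c(pq_j).
$$
In the odd case only products of exactly two $\tau_k$ contribute to $\gamma\rho$. So in both cases, for every invariant $F$ of $\Cl_\hbar$ of degree $m+4$, the polynomial $[F]$ is a $\C((\hbar))$-linear combination of polynomials $G(c,\hbar x)$ with $G\in E$.

Suppose that $F=\Phi_g+O(\hbar)$. Replace $c$ by $\hbar c$. By homogeneity, $[F](\hbar c,x)$ lies in $\C((\hbar))\otimes E$. Its constant term in $\hbar$ is $[\Phi_g](0,x)=[\Phi_g]$. Hence
$$
\Phi_g\in L\quad\Longrightarrow\quad[\Phi_g]\in E .\eqno(3.2)
$$

\emph{Comparison.} We have
$$
q_4=\frac{c^4}{24}+\frac{c^2b_1}{2}+b_2,\qquad
q_1q_3=\frac{c^4}{6}+c^2b_1,\qquad
q_2^2=\frac{c^4}{4}+c^2b_1+b_1^2 .
$$
Provided $b_1\ne0$, comparing the coefficients of $c^4$ and $c^2$ shows:
\begin{itemize}
\item[$(*)$] $\lambda_1q_4+\lambda_2q_1q_3+\lambda_3q_2^2$ is independent of $c$ only if $(\lambda_1,\lambda_2,\lambda_3)$ is a multiple of $(2,-2,1)$.
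\end{itemize}

Let $m=2n\ge6$. Since $4n>2n+4$, the products spanning $E$ have at most three factors. Those with one or three factors are odd in $x_1$, whereas $[\Phi_g]$ is even. Those with two factors are $p^2q_4$, $p^2q_1q_3$ and $p^2q_2^2$. By $(*)$, the elements of $E$ that are even in $x_1$ and independent of $c$ form a one-dimensional space.

Let $m=2n+1\ge5$. Since $\partial_cq_j=q_{j-1}$, the polynomial $x_1J_{ij}/p^2$ equals $q_{i-1}q_j-q_iq_{j-1}$ at $x_1=0$. For our three pairs $(i,j)$ this gives
$$
-q_4,\qquad q_4-q_1q_3,\qquad q_1q_3-q_2^2 .
$$
As $n\ge2$, the polynomial $b_1$ remains nonzero at $x_1=0$. By $(*)$, the elements of $E$ independent of $c$ form a space of dimension at most one.

In both cases $E$ cannot contain the two-dimensional space (3.1). By (3.2), some $\Phi_g$ is not in $L$.\qed

\ssec{3.4. Proof of Theorem 0.5.1 for $m\le4$}
By sec.~3.1 it suffices to bound the Poincar\'e series of $I(\fh^*)$, coefficientwise, by that of the deformed algebra. For $m=1,2$ there is nothing to do, since $\fpo(0|1)\cong\fq(1)$ and $\fpo(0|2)\cong\fgl(1|1)$. Below we use that invariants are fixed by $SO(m)$, whose Lie algebra consists of the quadratic elements of $\Lambda$.

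\smallskip\noindent\underline{$m=3$}.
Write $h=c+xt_1+\theta(\gamma+\rho t_1)$. An element $f\in I(\fh^*)$ is killed by $\gamma\partial_c+\rho\partial_x$ and by $\gamma\partial_x$, which come from $\theta$ and $\theta t_1$. It is also fixed by $(x,\gamma)\mapsto(-x,-\gamma)$, which comes from the rotation $\xi_1\leftrightarrow\eta_1$, $\theta\mapsto-\theta$. These conditions force
$$
f=\text{const}+\big(xb'(c)\gamma+b(c)\rho\big)+\gamma\rho\,x\,r(c,x^2)
$$
for some polynomials $b$ and $r$. So the Poincar\'e series is at most
$$
1+\frac q{1-q}+\frac{q^3}{(1-q)(1-q^2)},
$$
which is the series (2.2) for $\fq(2)$.

\smallskip\noindent\underline{$m=4$}.
Write $h=c+x_1t_1+x_2t_2+yt_1t_2$. An element $f\in I(\fh^*)$ is fixed by $x_1\leftrightarrow x_2$ and by $x_1\leftrightarrow-x_2$. So it lies in $B=\C[c,y,(x_1+x_2)^2,(x_1-x_2)^2]$.

For $\alpha=x_1$ we have $a(h)=x_1+yt_2$ and $D_{\emptyset\emptyset}=x_1^{-1}\partial_c-yx_1^{-2}\partial_{x_2}$. Write $f=f_0+x_1f_1+\cdots$, with the $f_j$ free of $x_1$. By 0.6.3,
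$$
\partial_{x_2}f_0=0,\qquad\partial_cf_0=y\,\partial_{x_2}f_1 .
$$
Hence $f_0\in\C+y\,\C[c,y]$.

Suppose $f_0=0$. Then $f_1$ does not depend on $x_2$. By symmetry $x_2$ divides $f$, so $f_1=0$. By symmetry again, $f\in x_1^2x_2^2B$. So the Poincar\'e series is at most
$$
1+\frac q{(1-q)^2}+\frac{q^4}{(1-q)^2(1-q^2)^2}.
$$

This is the series for $\fgl(2|2)$. Indeed, by \cite[0.6.1]{S} the invariants of $\fgl(N|N)$ are the supersymmetric polynomials in the eigenvalues $\lambda_i,\mu_j$. Setting $\lambda_N=\mu_N$ maps them onto the invariants of $\fgl(N-1|N-1)$. The kernel consists of the products of $\prod_{i,j}(\lambda_i-\mu_j)$ with polynomials symmetric separately in $\lambda$ and in $\mu$. The kernels for $N=1$ and $N=2$ give the second and third summands.\qed

\end{document}
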